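\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,wide=0pt}
\numberwithin{equation}{section}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{\rmfamily}

\newcommand{\ns}{\mathrm{ns}}
\newcommand{\nmu}{\mathrm{n}\mu}
\newcommand{\natm}{\mathrm{natm}}
\newcommand{\SLD}{\mathsf{SLD}}
\newcommand{\Syn}{\mathsf{syn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\seq}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{The Price of Subatomic Nondeterminism}
\author{Claude}
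\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Myers, Milius and Urbat proved that the least degree of an extension of the canonical boolean representation of a syntactic monoid is the size of a smallest subatomic nfa. We determine how far this number can lie above the size of a smallest unrestricted nfa. For languages with $n$-state nfas its maximum is $(1+O(n^{-1/2}))\binom{n}{\lfloor n/2\rfloor}$. The binomial coefficient is attained over four letters for every $n\geq 10$, and it is exceeded over larger alphabets for all large $n$. For unary languages the maximum is $\Theta(n^2)$. The exponential lower bounds come from letting a symmetric group act on the join-irreducibles of an extension.
\end{abstract}

\section{Introduction}

A regular language has a unique minimal deterministic automaton and a unique syntactic monoid. Its smallest \emph{nondeterministic finite automata (nfas)} are not determined in this way, and finding one is PSPACE-hard~\cite{jr93}. Myers, Milius and Urbat~\cite{mmu21} brought them within the reach of algebra. The free monoid $\Sigma^*$ and the syntactic monoid $\Syn(L)$ both act on the semilattice $\SLD(L)$ of finite unions of left derivatives of $L$. The least degree of an extension of the first action is the \emph{nondeterministic state complexity} $\ns(L)$. The least degree of an extension of the second is called the \emph{nondeterministic syntactic complexity} $\nmu(L)$, and the main theorem of~\cite{mmu21} identifies it with the least number of states of a \emph{subatomic} nfa for $L$. Subsequently, Myers and Urbat~\cite{mu21} proved that the minimization problem for subatomic nfas is NP-complete when the language is given by a monoid.

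What these results say about arbitrary nfas depends on the function
\[ f(n)=\max\{\,\nmu(L) : \ns(L)\leq n\,\}, \]
where $L$ ranges over the regular languages over all finite alphabets. Determinization gives $f(n)\leq 2^n$. In~\cite{mmu21} the two measures are shown to agree on many classes of languages, to be at most quadratically apart on unary ones, and to differ on one language with $\ns(L)\leq 5$. Brzozowski and Tamm~\cite{bt14} had earlier found a four-state nfa with no equivalent four-state \emph{atomic} nfa. We know of no unbounded separation from $\ns(L)$ for either class. An exponential one is known for the more special \emph{residual} automata, by work of Denis, Lemay and Terlutte~\cite{dlt02}.

In this paper we determine $f$ asymptotically. Put $\beta_n=\binom{n}{\lfloor n/2\rfloor}$. Our main result is the following lower bound.

\medskip\noindent\textbf{Theorem.} For every $n\geq 10$ there is a language $L_n$ over a four-letter alphabet with $\ns(L_n)=n$ and $\nmu(L_n)=\beta_n$.

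\medskip\noindent
An estimate of Kleitman~\cite{kleitman76} shows that this is optimal up to a factor $1+o(1)$. One might therefore expect that $f(n)=\beta_n$. We show that this is false.

\medskip\noindent\textbf{Theorem.} For all sufficiently large $n$,
\[ \Bigl(1+\frac1{2n}\Bigr)\beta_n\;\leq\; f(n)\;\leq\; \beta_n+\frac{2^{n+1}}{n+1}. \]
In particular, $f(n)=(1+O(n^{-1/2}))\,\beta_n\sim 2^n\sqrt{2/(\pi n)}$.

\medskip\noindent
Thus, in the worst case, all extensions of the canonical representation of $\Syn(L)$ together save asymptotically nothing over the canonical residual automaton. In Section~\ref{S:app} we also show that the quadratic bound of~\cite{mmu21} for unary languages is tight, and we determine the cost of reversal for (sub)atomic nfas.

Our witnesses use permutation letters to reach the middle layer of the subset construction, as do those of~\cite{dlt02}. The new task is to rule out \emph{every} small extension. We turn an extension into a family of boolean functions on which the symmetric group acts. If the family has few generators, each of them is symmetric in many variables; this use of subgroups of small index is familiar from Yannakakis's work on symmetric linear programs~\cite{yannakakis91}. Two further letters then allow us to turn any minimal true set of one function into a larger minimal true set of another, which cannot go on forever.

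\section{Preliminaries}

We collect the notation and the results from the literature that we use.

\medskip\noindent\emph{Semilattices.} All semilattices are finite join-semilattices with a least element, and morphisms preserve finite joins. The set $J(S)$ of join-irreducibles is the least generating set of $S$, so $|J(S)|$ does not increase along surjective morphisms. If $S$ consists of sets and join is union, then for $x\in P\in S$ there is a join-irreducible $P'$ with $x\in P'\seq P$.

\medskip\noindent\emph{Languages and automata.} For $L\seq\Sigma^*$ we write $u^{-1}L=\{w:uw\in L\}$, and $\SLD(L)$ is the semilattice of finite unions of these left derivatives. The syntactic congruence is given by $v\equiv_L w$ iff $xvy\in L\Leftrightarrow xwy\in L$ for all words $x,y$. An nfa $N=(Q,\delta,I,F)$ may have several initial states. We write $\delta_w[X]$ for the set of states reached from $X\seq Q$ on input $w$, and $L(N,X)$ for the language accepted from $X$.

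An nfa for $L$ is \emph{subatomic} if each state accepts a union of $\equiv_L$-classes, and \emph{atomic} if each state accepts a boolean combination of left derivatives of $L$. By~\cite[Theorem~4.14]{mmu21}, $\nmu(L)$ is the least size of a subatomic nfa for $L$. We write $\natm(L)$ for the least size of an atomic one. The canonical residual automaton~\cite{dlt02} has state set $J(\SLD(L))$, and its states accept left derivatives. Hence
\begin{equation}\label{eq:chain}
\ns(L)\leq\nmu(L)\leq\natm(L)\leq|J(\SLD(L))|.
\end{equation}

\noindent\emph{Permutation groups.} For $V\seq Q$ we regard $\Sym(V)$ and $\Alt(V)$ as subgroups of $\Sym(Q)$. A family $P\seq\Pow(Q)$ is \emph{symmetric in $V$} if it is invariant under $\Sym(V)$. For $|V|\geq3$, invariance under $\Alt(V)$ suffices, because both groups have the same orbits on subsets. We need the following form of~\cite[Theorem~5.2B]{dm96}; the exceptional cases listed there all have $n\leq 9$.

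\begin{theorem}[Subgroups of small index]\label{thm:dm}
Let $|Q|=n\geq10$ and $1\leq k\leq n/2$, and let $H\leq\Sym(Q)$ have index less than $\binom nk$. Then either $H$ preserves a set $W$ with $|W|<k$ and contains $\Alt(Q\setminus W)$, or $H$ is the full stabilizer of a partition of $Q$ into two halves, of index $\frac12\binom{n}{n/2}$.
\end{theorem}

\section{Envelopes of Nondeterministic Automata}

In this section we replace subatomic nfas by families of boolean functions on the states of one given nfa. Fix an nfa $N=(Q,\delta,I,F)$ accepting $L$. For a word $w$ and $Z\seq Q$ put
\[ \phi_w(Z)=\{\,q\in Q:\delta_w[\{q\}]\cap Z\neq\emptyset\,\}, \]
so that $\phi_{vw}=\phi_v\circ\phi_w$. Let $\A(N)$ be the semilattice of all unions of sets $\delta_w[I]$, including $\emptyset$. Write $Z\sim Z'$ if $Z$ and $Z'$ meet the same members of $\A(N)$. Every $\phi_w$ respects $\sim$, since $X$ meets $\phi_w(Z)$ iff $\delta_w[X]$ meets $Z$.

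\begin{defn}
\begin{enumerate}
\item A \emph{predicate} is a union $P\seq\Pow(Q)$ of $\sim$-classes with $\emptyset\notin P$. For $X\seq Q$ we put $[X]=\{Z\seq Q: Z\cap X\neq\emptyset\}$; this is a predicate if $X\in\A(N)$.
\item An \emph{envelope} of $N$ is a set $\E$ of predicates that contains $[X]$ for all $X\in\A(N)$ and is closed under unions and under all preimage maps $\phi_w^{-1}$.
\item An envelope is \emph{monotone} if all its predicates are upwards closed. Its \emph{rank} is the largest size of a $\seq$-minimal member of one of its predicates.
\item $N$ is \emph{testable} if there is a word $\theta$ such that $\phi_\theta$ takes only the values $\emptyset$ and $Z_0:=\phi_\theta(F)$, and every $\sim$-class contains a set of the form $\phi_v(Z_0)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:envelope}
If $N$ is testable, then it has an envelope $\E$ with $|J(\E)|\leq\nmu(L)$.
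\end{lemma}

\begin{proof}
\begin{enumerate}
\item Put $Z_v=\phi_v(Z_0)$. A word $uv\theta u'$ lies in $L$ iff $\delta_u[I]$ meets $\phi_v(\phi_{\theta u'}(F))$. The latter set is $Z_v$ or $\emptyset$, and which case occurs depends only on $u'$. Hence $Z_v\sim Z_{v'}$ implies $v\theta\equiv_L v'\theta$.

\item Take a subatomic nfa for $L$ with $k=\nmu(L)$ states, and let $S$ be the semilattice of languages accepted by its sets of states. It has $k$ generators, contains $L$, and is closed under left derivatives. By (1), for each $K\in S$ there is a unique union $\pi(K)$ of $\sim$-classes such that
\[ Z_v\in\pi(K)\iff v\theta\in K\qquad\text{for all } v\in\Sigma^*. \]
The map $\pi$ preserves unions. Moreover $\pi(w^{-1}K)=\phi_w^{-1}(\pi(K))$, because $Z_{wv}=\phi_w(Z_v)$, and $\pi(u^{-1}L)=[\delta_u[I]]$.

\item Let $\E$ consist of those $\pi(K)$ that do not contain $\emptyset$. Since $\phi_w(\emptyset)=\emptyset$, this is an envelope. It is generated by those images of the $k$ generators of $S$ that lie in $\E$.\qed
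\end{enumerate}
\end{proof}

\begin{rem}\label{rem:weak}
Subatomicity was used only for words ending in $\theta$. So $N$ has an envelope with at most $k$ join-irreducibles whenever $L$ has a $k$-state nfa in which no state separates two $\equiv_L$-equivalent words ending in $\theta$.
\end{rem}

\begin{lemma}\label{lem:rankone}
A monotone envelope of rank $1$ is isomorphic to $\A(N)$.
\end{lemma}

\begin{proof}
Each of its predicates has the form $[Y]$ with $Y\seq Q$. Let $X$ be the largest member of $\A(N)$ inside $Y$. Then $Q\setminus X\sim Q\setminus Y$. As $Q\setminus Y\notin[Y]$, also $Q\setminus X\notin[Y]$, which means $Y=X$. Thus $X\mapsto[X]$ is the required isomorphism.\qed
\end{proof}

\section{The Trade-off between NFAs and Subatomic NFAs}

We begin with the upper bound. The underlying estimate for union-free families is due to Kleitman~\cite{kleitman76}; we include a short proof of the version we need.

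\begin{theorem}\label{thm:upper}
If $\ns(L)\leq n$, then $\nmu(L)\leq|J(\SLD(L))|\leq\beta_n+2^{n+1}/(n+1)$.
\end{theorem}

\begin{proof}
Let $N$ be an $n$-state nfa for $L$. The map $X\mapsto L(N,X)$ is a surjective morphism $\A(N)\to\SLD(L)$, so by \eqref{eq:chain} it suffices to bound the size of $\mathcal J=J(\A(N))$. Each $X\in\mathcal J$ has a point $x_X$ lying in no member of $\mathcal J$ properly contained in $X$.

Put $c_j=j\binom nj$, fix $s\in\{1,\dots,n\}$, and order $Q$ at random. For $X\in\mathcal J$ with $|X|\geq s$, consider the event that $X$ is an initial segment and $x_X$ is among the first $s$ points. It has probability $s/c_{|X|}$. These events are disjoint: if they held for $X\subsetneq X'$, then $x_{X'}\in X$. Hence $\sum_{|X|\geq s}1/c_{|X|}\leq1/s$. The numbers $c_j$ increase up to $h=\lceil n/2\rceil$, where they are maximal, so
\[
|\mathcal J|\leq\sum_{X\in\mathcal J}\;\sum_{s=1}^{\min(|X|,h)}\frac{c_s-c_{s-1}}{c_{|X|}}
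\leq\sum_{s=1}^h\frac{c_s-c_{s-1}}{s}
=\beta_n+\sum_{s=1}^{h-1}\frac1{s+1}\binom ns .
\]
Finally, $\frac1{s+1}\binom ns=\frac1{n+1}\binom{n+1}{s+1}$.\qed
\end{proof}

For the lower bound, let $|Q|=n$ and $r=\lfloor n/2\rfloor$. Call a subset of $Q$ \emph{large} if it has more than $r$ elements. Choose distinct points $y_1,\dots,y_r,z_1,\dots,z_r\in Q$, and for $1\leq i,j\leq r$ put
\[
G_0=\{y_1,\dots,y_r\},\qquad G_i=\{z_1,\dots,z_r,y_i\}\setminus\{z_i\},\qquad T_j=\{z_1,\dots,z_j\}.
\]
The next lemma shows that separating $T_j$ from $G_0,\dots,G_j$ in a highly symmetric way creates a minimal member with more than $j+1$ elements.

\begin{lemma}\label{lem:key}
Let $P\seq\Pow(Q)$ be upwards closed. Suppose that it contains $T_j$ and all large sets, but none of $G_0,\dots,G_j$.
\begin{enumerate}
\item For $1\leq i\leq j$ and $x\in\{y_i,z_{j+1},\dots,z_r\}$, the transposition $(z_i\;x)$ does not preserve $P$.
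\item If $P$ is symmetric in $Q\setminus W$ and $|W|<r$, then $P$ has a minimal member with at least $r+j+1-|W|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The transposition maps $T_j$ to a subset of $G_i$.
\item By (1), $W$ contains $z_i$ or $y_i$ for every $i\leq j$. If some point of $T_j$ were outside $W$, then $W$ would also contain $z_{j+1},\dots,z_r$, giving $|W|\geq r$. Hence $T_j\seq W$. Since $G_0$ is disjoint from $T_j$, the set $G_0\setminus W$ has at least $r+j-|W|$ elements, and it is not in $P$. By symmetry and upward closure, $P$ contains no subset of $Q\setminus W$ with at most $r+j-|W|$ elements. But $Q\setminus W$ is large, so it contains a minimal member of $P$.\qed
\end{enumerate}
\end{proof}

\begin{construction}\label{con:main}
Let $n\geq10$ and fix any set $D=\{p_0,\dots,p_r\}\seq Q$ of $r+1$ points. The nfa $N_n$ has state set $Q$, any $n-r$ initial states, and the final state $z_1$. Its letters are $a,b,c,d$. The letters $a$ and $b$ act as two permutations generating $\Sym(Q)$, and the remaining transitions are
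\begin{align*}
&p_i\xrightarrow{c}q&&\text{for }0\leq i\leq r\text{ and }q\in Q\setminus G_i,\\
&p_i\xrightarrow{d}q&&\text{for }0\leq i<r\text{ and }q\in\{p_i\}\cup(Q\setminus D).
\end{align*}
Let $L_n$ be the language accepted by $N_n$.
\end{construction}

Under $c$ and under $d$, every state has either no successor or exactly $n-r$ successors. Therefore
\[ \A(N_n)=\{\emptyset\}\cup\{X\seq Q:|X|\geq n-r\}, \]
a semilattice with $\beta_n$ join-irreducibles. It follows that $Z\sim Z'$ iff the two sets are equal or both large.

\begin{lemma}\label{lem:words}
The nfa $N_n$ is testable. Moreover, for $1\leq t\leq r+1$ and any distinct points $e_0,\dots,e_{t-1}\in Q$, there is a word $w$ with
\begin{equation}\label{eq:phi}
\phi_w(Z)=\{\,e_i: 0\leq i<t,\ Z\not\seq G_i\,\}\qquad\text{for all }Z\seq Q.
\end{equation}
\end{lemma}

\begin{proof}
Every permutation of $Q$ is of the form $\phi_w$. On subsets of $D$ the map $\phi_d$ deletes $p_r$, so its conjugates can delete any chosen $p_i$. We have $\phi_c(Z)=\{p_i:Z\not\seq G_i\}$. Deleting $p_t,\dots,p_r$ from this set and then applying a permutation gives \eqref{eq:phi}.

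Let $\theta$ be the word obtained for $t=1$ and $e_0=z_1$. Then $\phi_\theta$ takes only the values $\emptyset$ and $\{z_1\}=\phi_\theta(F)$. For $q\notin D$ we have $\phi_d(\{q\})=D\setminus\{p_r\}$. So, using permutations and deletions, we get from $\{z_1\}$ to every set with at most $r$ elements. Finally, $\phi_c(T_r)=D$ is large.\qed
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $n\geq10$ we have $\ns(L_n)=n$ and $\nmu(L_n)=\natm(L_n)=\beta_n$.
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Words over $\{a,b\}$ move any state to $z_1$, so distinct sets of states accept distinct languages. Hence $\SLD(L_n)\cong\A(N_n)$. This semilattice has more than $2^{n-1}$ elements, which gives $\ns(L_n)=n$. By \eqref{eq:chain}, we also get $\nmu(L_n)\leq\natm(L_n)\leq\beta_n$.

\item Suppose that $\nmu(L_n)<\beta_n$. By Lemmas~\ref{lem:envelope} and~\ref{lem:words}, there is an envelope $\E$ with $|J(\E)|<\binom nr$. The group $\Sym(Q)$ acts on $\E$ by automorphisms, so it permutes $J(\E)$. By Theorem~\ref{thm:dm}, every $P\in J(\E)$ is of one of two types:
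\begin{itemize}
\item[(A)] $P$ is symmetric in $Q\setminus W$ for some $W$ with $|W|<r$;
\item[(B)] $n=2r$, and $P$ is invariant under all permutations that preserve some fixed partition of $Q$ into two halves, including those that exchange the halves.
\end{itemize}

\item \emph{The envelope is monotone.} Otherwise there are $K\in\E$, $U\in K$ and $x\notin U$ with $U\cup\{x\}\notin K$. As $K$ is a predicate, $1\leq|U|\leq r$. List $U\cup\{x\}$ as $e_0,\dots,e_{t-1}$ with $e_1=x$, and take $w$ as in \eqref{eq:phi}. Then $\phi_w(G_1)=U$, while every $r$-set other than $G_0,\dots,G_r$ is mapped to $U\cup\{x\}$. Choose $P\in J(\E)$ with $G_1\in P\seq\phi_w^{-1}(K)$. All $r$-sets in $P$ are among the $G_i$.

Since $|G_1\setminus G_i|\geq2$ for $i\neq1$, no transposition of a point of $G_1$ with a point outside $G_1$ preserves $P$. This excludes type (A), because $Q\setminus W$ has more than $n-r\geq r$ points and so meets both $G_1$ and its complement. For type (B) it forces the halves to be $G_1$ and $Q\setminus G_1$. But then $Q\setminus G_1=\{z_1,y_2,\dots,y_r\}$ lies in $P$, although it is none of the $G_i$.

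\item Let $t$ be the rank of $\E$. By (3), every nonempty predicate in $\E$ contains $Q$ and hence all large sets, so $t\leq r+1$. By Lemma~\ref{lem:rankone}, $t\geq2$. Let $\{e_0,\dots,e_{t-1}\}$ be a minimal member of some $K\in\E$, and take $w$ as in \eqref{eq:phi}. By minimality,
\[ \phi_w^{-1}(K)=\{\,Z\seq Q: Z\not\seq G_i\text{ for all }0\leq i<t\,\}. \]
This predicate contains $T_{t-1}$. Choose $P\in J(\E)$ with $T_{t-1}\in P\seq\phi_w^{-1}(K)$. Then Lemma~\ref{lem:key} applies to $P$ with $j=t-1$.

If $P$ has type (A), it has a minimal member with at least $r+t-|W|>t$ elements, contrary to the definition of $t$. If $P$ has type (B), then $z_i$ and $y_i$ lie in different halves for $1\leq i<t$, by Lemma~\ref{lem:key}(1). So some permutation exchanging the halves swaps $z_i$ and $y_i$ for all these $i$. It preserves $P$ and maps $T_{t-1}$ into $G_0\notin P$, a contradiction.\qed
\end{enumerate}
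\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:main} already give $f(n)=(1+O(n^{-1/2}))\beta_n$. To see that $f(n)$ is not equal to $\beta_n$, we use a stronger form of the last argument: rank at least $2$ costs more than any constant multiple of the middle layer. Its proof is given in the Appendix.

\begin{proposition}\label{prop:gap}
Let $C\geq1$, let $r$ be sufficiently large in terms of $C$, and let $|\Omega|=2r$ and $t\geq2$. Let $\E$ be a $\Sym(\Omega)$-invariant $\cup$-semilattice of upwards closed families of subsets of $\Omega$ such that
\begin{itemize}
\item every nonempty $P\in\E$ contains all sets with more than $r$ elements, and its minimal members have at most $t$ elements;
\item for all $r$-sets $Y_1,\dots,Y_t\seq\Omega$, the family $\{Z: Z\not\seq Y_i\text{ for all }i\}$ lies in $\E$.
\end{itemize}
Then $|J(\E)|>C\binom{2r}{r}$.
\end{proposition}

This leaves room to use a semilattice with slightly more than $\beta_n$ join-irreducibles. For odd $n$ we take the doubled middle layer, which occurs in Loo's study of union-free families~\cite{loo15}.

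\begin{theorem}\label{thm:second}
For all sufficiently large $n$ we have $f(n)\geq(1+\frac1{2n})\beta_n$.
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Let $|\Omega|=2r$ and $B=\binom{2r}r$, and let $M$ range over the $r$-subsets of $\Omega$. If $n=2r+1$, put $Q=\Omega\cup\{s\}$, and let $\A$ consist of $\emptyset$ and all $X\seq Q$ with $|X\cap\Omega|\geq r$. The sets $M$ and $M\cup\{s\}$ are join-irreducible in $\A$. Their number is $m=2B=(1+\frac1n)\beta_n$.

If $n=2r+2$, put $Q=\Omega\cup\{s,s'\}$ and define $\A$ in the same way, but omit the sets $M\cup\{s\}$. This family is still closed under unions. The sets $M$, $M\cup\{s'\}$ and $M\cup\{s,s'\}$ are join-irreducible, and so are the sets $M'\cup\{s\}$ with $M'\seq\Omega$ and $|M'|=r+1$. Their number is $m=\frac{4r+3}{r+1}B=(1+\frac1{2n-2})\beta_n$. In both cases $m\leq|J(\A)|$ and $m\leq4B$.

\item Let $N$ have state set $Q$, all states initial and final, and one letter for each relation $R\seq Q\times Q$ such that $R[X]\in\A$ for all $X\in\A$. The permutations of $\Omega$, extended by the identity, are letters. So is every relation $R=\bigcup_i E_i\times X_i$ with $E_i\seq Q$ and $X_i\in\A$, and for it
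\[ \phi_R(Z)=\bigcup\{\,E_i: Z\cap X_i\neq\emptyset\,\}. \]
The letters $Q\times X$ show that $\A(N)=\A$. The letters $\theta=Q\times Q$ and $v=E\times Q$ show that $N$ is testable. By Lemma~\ref{lem:envelope}, it suffices to prove $|J(\E)|\geq m$ for every envelope $\E$ of $N$.

\item Suppose that $\E$ is not monotone, say $U\in K\in\E$ and $U\seq U'\notin K$. For $X\in\A\setminus\{Q\}$, the preimage of $K$ under the letter $(U\times Q)\cup(U'\times X)$ consists of the nonempty subsets of $Q\setminus X$. So some join-irreducible of $\E$ has $Q\setminus X$ as its largest member. Hence $|J(\E)|\geq|\A|-1\geq m$.

\item Suppose that $\E$ is monotone of rank $t$. If $t=1$, use Lemma~\ref{lem:rankone}. Otherwise let $\{e_1,\dots,e_t\}$ be a minimal member of some $K\in\E$. For $X_1,\dots,X_t\in\A$, the preimage of $K$ under the letter $\bigcup_i\{e_i\}\times X_i$ is $\bigcap_i[X_i]$. Moreover, $Z\sim Q$ for every $Z\seq\Omega$ with $|Z|>r$. Hence the image of $\E$ under the morphism $P\mapsto P\cap\Pow(\Omega)$ satisfies the hypotheses of Proposition~\ref{prop:gap}. Taking $C=4$, we get $|J(\E)|>4B\geq m$.\qed
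\end{enumerate}
\end{proof}

\section{Applications}\label{S:app}

We turn to the cost of reversal and to smaller alphabets.

\subsection{Reversal}

The measure $\ns$ is invariant under passing to the reverse language $L^{\mathsf r}$. The measures $\nmu$ and $\natm$ are very far from invariant.

\begin{corollary}
The maximum of $\nmu(L^{\mathsf r})$ over all $L$ with $\nmu(L)\leq n$ is $(1+O(n^{-1/2}))\beta_n$. The same holds for $\natm$ in place of $\nmu$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:chain} and Theorem~\ref{thm:upper}. For the lower bound, recall from~\cite{bt14} that the reverse of an nfa is atomic iff the reachable subset construction of that nfa is a minimal dfa. This holds for $N_n$, because distinct sets of states accept distinct languages. So $L=L_n^{\mathsf r}$ has $\natm(L)\leq n$, while $\nmu(L^{\mathsf r})=\beta_n$.\qed
\end{proof}

\subsection{Binary languages}

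A block encoding shows that the gap remains exponential over two letters.

\begin{corollary}\label{cor:binary}
For every $n\geq10$ there is a language $L\seq\{0,1\}^*$ with $\ns(L)\leq6n$ and $\nmu(L)\geq\beta_n$.
\end{corollary}

\begin{proof}
Let the morphism $h$ send $a,b,c,d$ to $101,1001,10001,100001$, and put $L=h[L_n]$. Adding five states to each state of $N_n$ gives an nfa for $L$. In a product of code words, the factor $10$ occurs only at the start of a code word, and no code word is a prefix of another. So if $u$ is nonempty and $x\,h(u)\,y$ lies in the image of $h$, then $x$ and $y$ do too. Thus $u\equiv_{L_n}v$ implies $h(u)\equiv_Lh(v)$ for nonempty $u,v$.

Given a subatomic nfa for $L$, let each letter $\gamma\in\{a,b,c,d\}$ act on it as $h(\gamma)$. The result is an nfa for $L_n$ to which Remark~\ref{rem:weak} applies. The proof of Theorem~\ref{thm:main} shows that every envelope of $N_n$ has at least $\beta_n$ join-irreducibles.\qed
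\end{proof}

\subsection{Unary languages}

Using Chrobak normal form~\cite{chrobak86}, it is shown in~\cite[Corollary~5.4]{mmu21} that unary languages satisfy $\nmu(L)=O(\ns(L)^2)$. We prove a matching lower bound. The witness combines two cycles of consecutive lengths with a third, disjoint cycle, a standard way of building small nfas for cofinite languages; see e.g.~\cite{gasarch}.

\begin{theorem}\label{thm:unary}
For $p\geq8$ let $H=p\mathbb N+(p+1)\mathbb N$ and
\[ U_p=\{\,a^x: x\in H\text{ or }p-1\text{ divides }x\,\}. \]
Then $\ns(U_p)\leq2p$ and $\nmu(U_p)>\lfloor p/8\rfloor(p-1)$. Consequently, the maximum of $\nmu(L)$ over unary languages with $\ns(L)\leq n$ is $\Theta(n^2)$.
\end{theorem}

\begin{proof}
\begin{enumerate}
\item A cycle of length $p+1$ with one chord accepts the lengths in $H$, and a cycle of length $p-1$ accepts the multiples of $p-1$. So $\ns(U_p)\leq2p$. For $0\leq\rho<p$ we have $Ap+\rho\in H$ iff $\rho\leq A$. In particular $U_p$ is cofinite, and
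\begin{equation}\label{eq:gaps}
mp-e\notin H\qquad\text{whenever }m,e\geq1\text{ and }m+e\leq p.
\end{equation}

\item Put $j=\lfloor p/8\rfloor$ and $x=j(p-1)$, and suppose that a subatomic nfa with $k\leq x$ states accepts $U_p$. An accepting run on $a^x$ visits some state $q$ at two times $i<i+\ell\leq k$. So the lengths $x-\ell$ and $x+\ell$ are accepted. If $p-1$ did not divide $\ell$, both would lie in $H$, and so would their sum $2jp-2j$, contrary to \eqref{eq:gaps}. Hence $\ell=g(p-1)$ with $1\leq g\leq j$.

\item The state $q$ accepts infinitely many words. All sufficiently long words are syntactically equivalent, so $q$ accepts all of them. Let $y$ be least such that $q$ accepts $a^y$ and $p-1$ does not divide $i+y$. Then $y<2k$. Otherwise an accepting run from $q$ has a loop of some length $\ell_1$ in its first $k$ steps and a loop of some length $\ell_2$ in the next $k$ steps. By minimality, $p-1$ would divide $i+y-\ell_1$, $i+y-\ell_2$ and $i+y-\ell_1-\ell_2$, and therefore $i+y$.

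\item The lengths $i+y+s\ell$ with $s\geq0$ are accepted and not divisible by $p-1$, so they all lie in $H$. Write $i+y=Ap+\rho$ with $0\leq\rho<p$. Since $i+y<3k$, we have $\rho\leq A<3j$. Choose $s$ such that $e=sg-\rho$ lies in $\{1,\dots,g\}$. Then
\[ i+y+s\ell=(A+\rho+e)p-e\qquad\text{and}\qquad A+\rho+2e<8j\leq p, \]
which contradicts \eqref{eq:gaps}.\qed
\end{enumerate}
\end{proof}

\section{Conclusion and Future Work}

Passing from representations of the free monoid to representations of the syntactic monoid can raise the least degree of an extension from $n$ to $\binom n{\lfloor n/2\rfloor}$, and asymptotically no further. The same trade-off holds for atomic and for residual automata, by \eqref{eq:chain} and Theorem~\ref{thm:upper}. Over one letter the trade-off is quadratic.

We have not determined the second-order term: our bounds place $f(n)/\beta_n-1$ between $\Omega(1/n)$ and $O(1/\sqrt n)$. The upper bound uses only that the join-irreducibles of $\A(N)$ form a union-free family, so any improvement of Kleitman's estimate for such families would carry over to $f$.

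We have also not determined the growth rate over two or three letters, where Corollary~\ref{cor:binary} gives only $2^{\Omega(n)}$. Construction~\ref{con:main} spends two letters on the symmetric group. A binary witness of size close to $\beta_n$ would presumably have to find a large symmetric group inside the syntactic monoid away from its group of units.

\appendix
\section{Appendix}

This Appendix contains the proof of Proposition~\ref{prop:gap}. Throughout, $|\Omega|=2r$ and $B=\binom{2r}r$, the constant $C\geq1$ is fixed, and $r$ is sufficiently large in terms of $C$. We first extend Theorem~\ref{thm:dm} slightly beyond its range. For this we use Bochert's theorem~\cite[Theorem~3.3B]{dm96}: a primitive subgroup of $\Sym(\Omega)$ that does not contain $\Alt(\Omega)$ has index at least $r!$.

\begin{lemma}\label{lem:index}
Let $H\leq\Sym(\Omega)$ have index at most $CB$. Then $\Omega$ is a disjoint union $V\cup W$ with $|W|\leq r$ such that $H$ preserves the unordered pair $\{V,W\}$ and contains $\Alt(V)$. If moreover $\binom{2r}{|W|}\geq B/2$, then $H$ contains $\Alt(W)$ and has index at least $B/4$.
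\end{lemma}

\begin{proof}
\begin{enumerate}
\item Suppose that $H$ preserves $\{V,W\}$, where $|W|\leq r$ and $\binom{2r}{|W|}\geq B/2$. The group $Y=\Sym(V)\times\Sym(W)$ has index at least $B/2$, and $[H:H\cap Y]\leq2$. So $H$ has index at least $B/4$, and $[Y:H\cap Y]\leq4C$. Hence $H$ meets each of $\Sym(V)$ and $\Sym(W)$ in a subgroup of index at most $4C$. As $|W|\geq r/2$ for large $r$, Theorem~\ref{thm:dm} with $k=1$ shows that $H$ contains $\Alt(V)$ and $\Alt(W)$. This proves the last claim.

\item Let $H$ be transitive. If it is primitive, it contains $\Alt(\Omega)$ by Bochert's theorem, and we take $W=\emptyset$. Otherwise it preserves a partition into $b\geq2$ blocks of size $s\geq2$, and its index is at least
\[ \frac{(2r)!}{(s!)^b\,b!}=\prod_{i=1}^b\binom{is-1}{s-1}\geq(b!)^{s-1}. \]
For $b\geq12$ we have $b!\geq5^b$, so the right-hand side is at least $5^r$. For $3\leq b\leq11$ the left-hand side is $b^{2r}/r^{O(1)}$ by Stirling's formula. Both exceed $C4^r\geq CB$. So $b=2$, and (1) applies.

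\item Let $H$ be intransitive. If all its orbits had fewer than $r$ points, its index would be at least $(2r)!/(2\,(r-1)!^2)=Br^2/2$. So it has an orbit $V$ with $v\geq r$ points, whose complement $W$ has $w$ points, $1\leq w\leq r$. We have
\[ B\leq2^w\beta_v\qquad\text{and}\qquad\binom{2r}w=\prod_{i=0}^{w-1}\frac{2r-i}{w-i}\geq2^{w-1}r. \]
Since $H\leq\Sym(V)\times\Sym(W)$, the index of $H_1=H\cap\Sym(V)$ in $\Sym(V)$ is at most $CB/\binom{2r}w\leq2C\beta_v/r<\beta_v/2$. By Theorem~\ref{thm:dm}, $H_1$ preserves a set $\Delta\seq V$ with $|\Delta|<v/2$ and contains $\Alt(V\setminus\Delta)$. Thus $V\setminus\Delta$ is the only orbit of $H_1$ in $V$ with more than $v/2$ points. As $H_1$ is normal in $H$, this orbit is preserved by $H$. Hence $\Delta=\emptyset$.\qed
\end{enumerate}
\end{proof}

\section*{Proof of Proposition~\ref{prop:gap}}

Minimal members have at most $r+1$ elements, so we may assume $t\leq r+1$. Suppose that $|J(\E)|\leq CB$, and fix an integer $u>8C$. Lemma~\ref{lem:index} applies to the stabilizer of every $P\in J(\E)$. It yields a partition $\Omega=V\cup W$ with $|V|\geq r$ such that $P$ is symmetric in $V$.

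\begin{enumerate}
\item \emph{We have $t\geq u+2$.} Suppose not. Take $r$-sets $Y,Y'$ with $|Y\cap Y'|=\lfloor r/2\rfloor$. Since $t\geq2$, some $P\in J(\E)$ contains $\Omega$ but neither $Y$ nor $Y'$.

If $V\neq Y$, pick $x\in V\setminus Y$. The set $Y\cup\{x\}$ contains a minimal member $M$ of $P$, and $x\in M$. Every $x'\in Y\cap V$ lies in $M$, since otherwise $(x\;x')$ would map $M$ into $Y$. Hence $|Y\cap V|<t$. Likewise, $V\neq Y'$ implies $|Y'\cap V|<t$.

As $\lfloor r/2\rfloor\geq t$, it follows that $V$ is neither $Y$ nor $Y'$. But then
\[ |V|<2t+|\Omega\setminus(Y\cup Y')|=2t+\lfloor r/2\rfloor<r, \]
a contradiction.

\item Define the sets $G_i$ and $T_j$ in $\Omega$ as before Lemma~\ref{lem:key}. Consider the $u$ integers $j$ with $t-1-u\leq j\leq t-2$; they satisfy $1\leq j<r$. For each of them, the second hypothesis on $\E$ provides $P_j\in J(\E)$ containing $T_j$ but none of $G_0,\dots,G_j$. Let $V_j\cup W_j$ be its partition. By Lemma~\ref{lem:key}(2), either $|W_j|=r$ or $r+j+1-|W_j|\leq t$. In both cases $r-u\leq|W_j|\leq r$, so $\binom{2r}{|W_j|}\geq B/2$ for large $r$. By Lemma~\ref{lem:index}, $P_j$ is symmetric in both $V_j$ and $W_j$, and its orbit has at least $B/4$ elements.

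\item By Lemma~\ref{lem:key}(1), the points $z_1,\dots,z_j$ all lie in the block not containing $z_r$, and $(z_1\;z_r)$ does not preserve $P_j$. So the two blocks are determined by $P_j$: two points lie in the same block iff their transposition preserves $P_j$. Moreover, $T_j$ is a minimal member of $P_j$, because $T_j\setminus\{z_i\}\seq G_i$. Therefore $j$ is the least size of a member of $P_j$ inside the block containing $T_j$.

As there are two blocks, at most two of the $P_j$ lie in any one orbit. Thus $J(\E)$ contains at least $u/2$ orbits with at least $B/4$ elements each. This gives $|J(\E)|\geq uB/8>CB$, a contradiction.\qed
\end{enumerate}

\end{document}
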